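# Closed-form posterior and optimal precision for the switching rates of fast blinking emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The switching rates of a blinking emitter carry information about its environment. When the emitter switches many times in each detector interval, the count trace shows no steps. An exact Bayesian analysis is still possible, but it is numerical and does not say how much data will be needed. We solve this regime analytically. We derive the Fisher information of the binned counts, including its leading constants, uniformly over a wide range of brightness, background and duty cycle. To leading order it is carried by five statistics: four factorial cumulants and the covariance of neighbouring counts. The posterior converges to a Gaussian whose centre and width are closed-form functions of these statistics. We obtain the error of each rate with and without calibration of the count levels, and prove that no estimator is asymptotically better. For a bright uncalibrated emitter, six sevenths of the information on the correlation time lies in the kurtosis of the counts and is missed by autocorrelation analysis.

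## 1. Introduction

Colour centres, quantum dots and molecules often switch at random between a bright and a dark state. The rates of this blinking help to identify its cause. They usually have to be inferred from photon counts accumulated over detector intervals, or bins. Thresholding the counts works for slow switching, but the bandwidth of this approach is limited by the photon rate [2].

Geordy, Rogers, Rogers, Volz and Gilchrist [1] removed the threshold. They wrote the likelihood of a two-state emitter as a product of matrices that accounts for any number of switches within a bin. Their posterior is evaluated on a four-dimensional grid, with a numerical integral for each matrix element. Other treatments of switching within a bin include [3–5]. These methods give error bars for a particular data set, but no general expression for the attainable precision. For their analysis of unbinned photons, Sifft et al. [6] likewise leave open how the errors depend on the parameters.

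Analytical results exist for neighbouring problems. Gopich [7] studied the accuracy of rates inferred photon by photon. Abraham, Gassiat and Naulet [8] found minimax rates, up to constants, for nearly independent two-state hidden Markov models in discrete time. Iacus and Yoshida [9] obtained efficient estimators for the telegraph process sampled faster than it switches. Duval and Hoffmann [10] found the Fisher information of a coarsely sampled compound Poisson process with one unknown parameter. To our knowledge, neither the optimal precision nor a closed-form estimator attaining it is known for an emitter that blinks many times per bin.

Here we obtain both, and show that the posterior of [1] can then be computed in one pass through the data. Our estimators use factorial cumulants, an established tool in fluctuation spectroscopy [11, 12]. The new point is that a particular combination of them loses no information to leading order. Proving this requires an upper bound on the information in the whole record, including its rare events.

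Section 2 describes the model and develops the tools. Section 3 derives the Fisher information, and section 4 the posterior. Section 5 gives the precision of the rates and compares it with that of simpler analyses. All results are analytical, and are asymptotic in the number of switches per bin.

## 2. Fast-switching model

### 2.1. Model description

We use the continuous-time model of [1], with the bin width as the unit of time. The state $s(t)\in\{0,1\}$ is a stationary Markov chain that switches on at rate $r_\alpha$ and off at rate $r_\beta$. Its generator is $Q$, and we write $s_n=s(n)$. Given the path, the counts $c_n$ are independent Poisson variables with means
$$X_n=\mu+\lambda\int_{n-1}^n s(t)\,dt,$$
where $\mu$ is the background rate and $\lambda$ the fluorescence rate. We observe $\vec c=(c_1,\dots,c_N)$ with $N\ge2$.

Define
$$k=r_\alpha+r_\beta,\quad h=\frac1k,\quad p=\frac{r_\alpha}{k},\quad q=\frac{r_\beta}{k},\quad \nu=kpq,\quad \ell=\frac\lambda k .$$
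Thus $h$ is the correlation time, $\pi=(q,p)$ is the stationary distribution, and $\nu$ is the mean number of *on* periods per bin. We also need
$$m=\mu+\lambda p,\quad D=\nu\ell^2,\quad v=(1-h)D,\quad g=(q-p)\ell,\quad V=m+2v,\quad \eta=\frac vV .$$
A count has mean $m$ and, up to an exponentially small correction, variance $V$. The fraction of this variance caused by blinking is $2\eta$. So $\eta\to1/2$ for a bright emitter and $\eta\to0$ for a dim one.

We use $(m,v,g,h)$ as coordinates. The rates are recovered from
$$D=\frac{v}{1-h},\qquad \ell=\sqrt{g^2+4Dh},\qquad r_\alpha=\frac{1-g/\ell}{2h},\qquad r_\beta=\frac{1+g/\ell}{2h}. \tag{1}$$

Our small parameter is $\varepsilon=\nu^{-1/2}$. Fix any exponent $L\geq 2$ and assume that
$$\nu^{-L}\le r_\alpha,\ r_\beta,\ \lambda,\ \mu\le\nu^{L}, \tag{2}$$
with $\nu$ sufficiently large. This allows bins that are nearly always empty, very bright emitters, and duty cycles close to 0 or 1. Constants $C,c>0$ and the $O(\cdot)$ symbols depend only on $L$ and on the fixed degrees that appear. A quantity is *polynomially bounded* if it is $O(\nu^C)$, and *negligible* if it is $O(\nu^Ce^{-c\nu})$.

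We have $\nu\le r_\alpha,r_\beta$ and $h\le\varepsilon^2$. Since $\ell\nu\le m-\mu\le V$ and $v\le D\le V$, we also have
$$\frac{\ell}{\sqrt V}\le\varepsilon,\qquad \frac{D}{V^{3/2}}\le\varepsilon,\qquad \frac{\ell}{V}\le\varepsilon^2,\qquad \frac{D}{V^2}\le\varepsilon^2,\qquad \frac{V}{(\ell\nu)^2}\le\frac1{\eta\nu}. \tag{3}$$

### 2.2. Generating matrix

The transition probabilities used in [1] have the standard generating function [13]
$$R_{ij}(\theta)=\mathbb E\big[(1+\theta)^{c_n};\,s_n=j\mid s_{n-1}=i\big],\qquad R=e^{M},\quad M=Q+\theta\,\mathrm{diag}(\mu,\mu+\lambda).$$
Put $\xi=\ell\theta$ and $x=\sqrt V\theta$, so that $|\xi|\le\varepsilon|x|$. The eigenvalues of $M$ are $\Psi$ and $\Psi-k\sqrt{1-2(q-p)\xi+\xi^2}$, where
$$\Psi=m\theta+D\theta^2\phi,\qquad \phi=\frac{2}{1-g\theta+\sqrt{(1-g\theta)^2+4Dh\theta^2}} . \tag{4}$$
The eigenvector belonging to $\Psi$ is
$$e_i(\theta)=\frac{1+\xi\phi\,(i-p)}{\sqrt{1+pq\,\xi^2\phi^2}},\qquad i=0,1 .$$
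We write $l(\theta)$ for the row vector with entries $\pi_ie_i(\theta)$, and set $\chi(\theta,\theta')=\log[l(\theta)e(\theta')]$.

Since $g\theta=(q-p)\xi$ and $Dh\theta^2=pq\xi^2$, the functions $\phi$, $e$, $l$ and $\chi$ depend only on $p$ and the variables $\xi,\xi'$. They are analytic near $\xi=\xi'=0$, with derivatives bounded uniformly in $p\in[0,1]$. Choose a small absolute constant $\xi_0$ such that, for $|\xi|,|\xi'|\le2\xi_0$, the quantities $\phi$, $e_i$, $e^{\chi}$ and the square root in (4) are all within $1/100$ of 1. There
$$R(\theta)=e^{\Psi}\big[e(\theta)l(\theta)+O(e^{-k/2})\big], \tag{5}$$
and the parameter derivatives of the error term are negligible.

**Lemma 1.** Let $|1+\theta|=1$.

(i) If $|\xi|\le\xi_0$, then $\mathrm{Re}\,\Psi\le-|x|^2/4$.

(ii) If $|x|>\xi_0/\varepsilon$, then $R$ is negligible, as are its derivatives of any fixed order in $\theta$ and the parameters.

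*Proof.* On this circle $\mathrm{Re}\,\theta=-|\theta|^2/2$ and $\mathrm{Re}\,\theta^2=-|\theta|^2+|\theta|^4/2$. In case (i), $D|\theta|^2\le\ell m|\theta|^2\le2\xi_0m$. Hence
$$\mathrm{Re}\,\Psi\le-|\theta|^2\big[(\tfrac12-\xi_0)m+(1-|\phi-1|)D\big]\le-|x|^2/4 .$$

For (ii) we show that both eigenvalues of $M$ have real part at most $-c\nu$. If $|\xi|\le\xi_0$, this follows from (i). Otherwise write an eigenvalue as $\mu\theta+\tau$. The characteristic equation is
$$\Big(1+\frac{\tau}{r_\alpha}\Big)\Big(1+\frac{\tau-\lambda\theta}{r_\beta}\Big)=1 .$$
Suppose that $\mathrm{Re}\,\tau>-c\nu$. Then also $\mathrm{Re}(\tau-\lambda\theta)>-c\nu$, and one of these two numbers has modulus at least $k\xi_0/2$. The squared modulus of the left side is therefore at least $(1-2c)(1-2c+\xi_0^2/4)$. This exceeds 1 for small $c$, a contradiction.

Triangularising $M$ now gives $\|e^{tM}\|\le(1+\|M\|)e^{-c\nu t}$ for $0\le t\le1$. By Duhamel's formula, each derivative of $R$ is an integral of products of such exponentials, with times summing to one and polynomially bounded factors between them. ∎

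### 2.3. Polynomials of the counts

Consider a window of at most four consecutive bins, and condition on the states $i,j$ at its two ends. Each such pair has probability at least $\nu^{-C}$. Give each observed bin a variable $\theta_n$, and put $\theta_n=0$ for bins outside $1,\dots,N$. By (5), the conditional generating function of the counts is
$$G(\theta)=\frac{[\prod_nR(\theta_n)]_{ij}}{[\prod_nR(0)]_{ij}}=\Phi(\xi)\,e^{\sum_n\Psi(\theta_n)} . \tag{6}$$
For $|\xi_n|\le2\xi_0$ the factor $\Phi$ is analytic, with $\Phi(0)=1$ and $|\Phi-1|\le1/2$.

Write $|x|=\max_n|x_n|$, and let $\mathcal D$ be the polydisc $|x|\le\xi_0/\varepsilon$. Let $Z$ depend on the path and counts within the window. We say that $Z$ has *symbol* $\sigma$, an analytic function on $\mathcal D$, if on the torus $|1+\theta_n|=1$
$$\mathbb E\Big[Z\prod_n(1+\theta_n)^{c_n}\,\Big|\,i,j\Big]=
\begin{cases}\sigma(x)G(\theta)+\text{negligible}&\text{in }\mathcal D,\\ \text{negligible}&\text{outside }\mathcal D.\end{cases}$$

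Define polynomials $K_a$ by
$$\sum_{a\ge0}K_a(c)\frac{y^a}{a!}=(1+t)^ce^{-mt-vt^2},\qquad t=\frac{y}{\sqrt V}. \tag{7}$$
For example, $K_1(c)=(c-m)/\sqrt V$. They interpolate between the Charlier polynomials of a dim emitter and the Hermite polynomials of a bright one. For a multi-index $a$ on the observed bins, put $K_a=\prod_nK_{a_n}(c_n)$.

**Lemma 2.** The symbol of $K_a$ is $x^a+O\big(\varepsilon(1+|x|)^{|a|+1}\big)$. Moreover,
$$\mathbb E[K_aK_b\mid i,j]=a!\,\delta_{ab}+O(\varepsilon). \tag{8}$$

*Proof.* Outside $\mathcal D$, the transform of a polynomial is a combination of derivatives of $G$, and Lemma 1(ii) applies. Inside, the symbols are generated by
$$\Gamma(x,y)=\frac{G(\theta')}{G(\theta)}\,e^{-\sum_n(mt_n+vt_n^2)},\qquad \theta_n'=\theta_n+t_n+\theta_nt_n .$$
Write $\Psi=m\theta+v\theta^2+\Delta(\xi)$, where $\Delta=\nu\xi^2(\phi-1+h)$. Then
$$\log\Gamma-\sum_nx_ny_n=\sum_n\big[2v\theta_nt_n(\theta_n+t_n)+v\theta_n^2t_n^2+\Delta(\xi_n')-\Delta(\xi_n)\big]+\log\frac{\Phi(\xi')}{\Phi(\xi)} .$$
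For $|y|\le1$, (3) gives $|\xi_n'-\xi_n|\le2\varepsilon|y|$. Also $|d\Delta/d\xi|\le C(\nu|\xi|^2+|\xi|)$. Using (3) again, the right side is $O(\varepsilon(1+|x|)^2|y|)$.

On the circles $|y_n|=1/(1+|x|)$ we therefore have $\Gamma=e^{\sum x_ny_n}+O(\varepsilon(1+|x|))$. Cauchy's formula gives the stated symbol.

For $|x|\le1$ we have $G(\theta)e^{-\sum(m\theta_n+v\theta_n^2)}=1+O(\varepsilon)$. Multiply the transform of $K_a$ by this exponential and extract the coefficient of $x^b$. This gives (8). ∎

The next lemma turns a bound on a symbol into a bound on a variance. It needs no lower bound on the probabilities of rare counts.

**Lemma 3.** Suppose that $\mathbb EZ^4$ is polynomially bounded, and that $Z$ has a symbol with $|\sigma|\le(1+|x|)^d$ on $\mathcal D$. Let $\bar Z$ be its conditional expectation given $i$, $j$ and the observed counts in the window. Then $\mathbb E\bar Z^2\le C$.

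*Proof.* Work conditionally on $i,j$. Let $\sigma_d$ be the Taylor polynomial of $\sigma$ of degree $d$. Its coefficients are bounded, by Cauchy's formula on $|x|\le1$. The remainder is $O(\varepsilon^{-d})$ on $\mathcal D$ and vanishes to order $d+1$. Schwarz's lemma thus gives $|\sigma-\sigma_d|\le C\varepsilon|x|^{d+1}$.

Replace each monomial $x^a$ of $\sigma_d$ by $K_a$. By Lemma 2, the resulting polynomial has bounded second moment, and subtracting it from $Z$ leaves a symbol $O(\varepsilon(1+|x|)^{d+1})$. After $b$ repetitions we have a polynomial $P$ in the counts such that $\mathbb EP^2\le C_b$ and $Z-P$ has symbol $O(\varepsilon^b(1+|x|)^{d+b})$.

By Lemma 1, the transform of $\bar Z-P$ is $O(\varepsilon^b)$ on the whole torus. The same bound holds for each of its Fourier coefficients, which are the values of $\bar Z-P$ multiplied by the probabilities of the corresponding counts.

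Let $B$ be the event that $|\bar Z|$ and all observed counts in the window are at most $H$. Writing $\bar Z^2=\bar ZP+\bar Z(\bar Z-P)$ on $B$, and using the Cauchy–Schwarz and Markov inequalities, we get
$$\mathbb E[\bar Z^2;B]\le C_b(\mathbb E\bar Z^2)^{1/2}+C_bH(H+1)^4\varepsilon^b,$$
$$\mathbb E[\bar Z^2;B^c]\le(\mathbb EZ^4)^{1/2}\Big(\frac{\mathbb EZ^4}{H^4}+\frac{4(\mu+\lambda)}{H}\Big)^{1/2}.$$
Choose $H$ to be a fixed power of $\nu$ that makes the second bound at most 1. Then choose $b$ so that $H(H+1)^4\varepsilon^b\le1$. This yields $\mathbb E\bar Z^2\le C(\mathbb E\bar Z^2)^{1/2}+C$, which proves the claim. ∎

Finally, the chain has the single nonzero relaxation rate $k$. Functions of two windows separated by $n$ bins therefore have correlation at most $e^{-kn}$ in absolute value. We call this the *mixing bound*.

## 3. Information in the counts

### 3.1. Expansion of the score

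We want the derivative of $\mathcal L=\log P(\vec c\mid m,v,g,h)$, known as the score. Expansions of a score in Hermite polynomials are familiar for sums of independent variables [14]. Here the bins are dependent, and the counts need not be close to Gaussian.

A dot denotes differentiation along a direction in parameter space, at fixed $\theta$. Normalise the direction by
$$\frac{\dot m^2}{V}+\frac{2\dot v^2}{V^2}+\frac{6\eta^2\dot g^2}{V}+\eta^2(1+24\eta^2)\dot h^2=1 . \tag{9}$$
Then $|\dot D|\le CV$, and the derivatives of the four original parameters are polynomially bounded. Differentiating (1) gives
$$\frac{\dot p}{pq}=-\frac{2\dot g}{\ell}+(q-p)\Big(\frac{\dot D}{D}+k\dot h\Big),\qquad 
\frac{\dot\ell}{\ell}=(q-p)\frac{\dot g}{\ell}+2pq\Big(\frac{\dot D}{D}+k\dot h\Big). \tag{10}$$
Hence $\omega=|\dot p|+|\dot\ell/\ell|$ is at most $C(\sqrt V/\ell+\nu)/\eta$. Since $\ell^2/V=(1+O(h))\eta/\nu$, it follows that
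$$\omega|\xi|^3\le C\varepsilon|x|^3 . \tag{11}$$

If the path were observed, bin $n$ would contribute the score
$$U_n=\dot r_\alpha\Big(\frac{N_n^+}{r_\alpha}-1+F_n\Big)+\dot r_\beta\Big(\frac{N_n^-}{r_\beta}-F_n\Big)+\Big(\frac{c_n}{X_n}-1\Big)(\dot\mu+\dot\lambda F_n).$$
Here $N_n^\pm$ count the switches on and off, and $F_n$ is the time spent *on*. Since $X_n\ge\mu$, the fourth moment of $U_n$ is polynomially bounded.

Start the path at time $-1$. The score of the counts is the conditional mean of the complete score, so
$$\dot{\mathcal L}=\mathbb E\Big[\frac{\dot\pi_{s_{-1}}}{\pi_{s_{-1}}}+\sum_{n=0}^NU_n\,\Big|\,\vec c\Big]. \tag{12}$$
By the mixing bound, the first term contributes a negligible mean square.

Now take the window of bins $n-1,n,n+1$. Inserting $U_n$ replaces the middle factor $R(\theta_n)$ in the numerator of (6) by $\dot R(\theta_n)$. By (5) and Lemma 1, the symbol of $U_n$ is
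$$\dot\Psi(\theta_n)+\dot\chi(\theta_n,\theta_{n+1})+A(\theta_{n-1},\theta_n)-A(\theta_n,\theta_{n+1}),\qquad A(\theta,\theta')=\frac{l(\theta)\dot e(\theta')}{l(\theta)e(\theta')}. \tag{13}$$

The terms in $A$ can be large, but they cancel between neighbouring bins. To use this, let $A_2$ be the Taylor polynomial of $A$ of degree two. Both $A$ and $\dot\chi$ are $O(\omega)$ for $|\xi|,|\xi'|\le2\xi_0$. By (11), each differs from its Taylor polynomial of degree two by $O(\varepsilon|x|^3)$.

Define weights $w_{n,a}$ by $\sum_aw_{n,a}t^a/a!=(1+t/X_n)^{c_n}e^{-t}$. The Poisson generating function gives
$$\mathbb E[w_{n,a}(1+\theta)^{c_n}\mid\text{path}]=\theta^ae^{\theta X_n}.$$
Form $W_n$ from $A_2(\theta_n,\theta_{n+1})$ by replacing $\theta_n^a\theta_{n+1}^b$ with $w_{n,a}w_{n+1,b}$, after setting the unobserved variables to zero. Then $W_n$ has symbol exactly $A_2(\theta_n,\theta_{n+1})$, and its fourth moment is polynomially bounded. Also $W_{-1}=W_N=0$, because $\dot e(0)=0$. We may therefore replace $U_n$ by $U_n-W_{n-1}+W_n$ in (12).

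It remains to expand the first two terms of (13). The partial derivatives of $\phi$ with respect to $g\theta$ and $Dh\theta^2$ are $1+O(\xi)$ and $-1+O(\xi)$. The quadratic part of $\chi$ is $-\tfrac12Dh(\theta-\theta')^2$. Thus
$$\dot\Psi=\dot m\theta+\dot D\theta^2+D\dot g\theta^3-D^2\dot h\theta^4+O\big(\varepsilon(1+|x|)^5\big),$$
$$\dot\chi=-\tfrac12D\dot h(\theta-\theta')^2+O\big(\varepsilon(1+|x|)^3\big).$$
We have $D=v(1+O(h))$ and $\dot D=\dot v+v\dot h+O(hV)$. So, with an error $O(\varepsilon(1+|x|)^5)$, the symbol of $U_n-W_{n-1}+W_n$ is
$$\dot m\theta_n+(\dot v+v\dot h)\theta_n^2+v\dot g\theta_n^3-v^2\dot h\theta_n^4-\tfrac12v\dot h(\theta_n-\theta_{n+1})^2 .$$

Write this polynomial in the variables $x$, and replace each $x^a$ by $K_a$ to obtain $Y_n$. The sum $Y=\sum_{n=0}^NY_n$ is
$$Y=\sum_{n=1}^N\Big[\frac{\dot m}{\sqrt V}K_1+\frac{\dot v}{V}K_2+\frac{\eta\dot g}{\sqrt V}K_3-\eta^2\dot hK_4\Big](c_n)+\eta\dot h\sum_{n=1}^{N-1}K_1(c_n)K_1(c_{n+1}). \tag{14}$$

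By Lemma 2, the variable $Z_n=U_n-W_{n-1}+W_n-Y_n$ has symbol $O(\varepsilon(1+|x|)^5)$. Lemma 3, applied to a multiple of $Z_n/\varepsilon$, gives $\mathbb E\bar Z_n^2\le C\varepsilon^2$.

Given its end states, a window is independent of the counts outside it. Hence $\mathbb E[Z_n|\vec c]=\mathbb E[\bar Z_n|\vec c]$. The mixing bound gives $\mathrm{Var}\sum_n\bar Z_n\le C\varepsilon^2N$, and conditioning on $\vec c$ cannot increase this variance. Since $\mathbb E\dot{\mathcal L}=0$, we conclude that
$$\mathbb E\big(\dot{\mathcal L}-Y+\mathbb EY\big)^2\le C\varepsilon^2N . \tag{15}$$

Finally, apply (8) to pairs of terms of $Y$ that lie within four consecutive bins, and the mixing bound to the other pairs. This gives $\mathrm{Var}\,Y=N-\eta^2\dot h^2+O(\varepsilon N)$. As the direction was arbitrary, we have proved the following.

**Result 1.** Throughout the range (2), and for every $N\ge2$, the score satisfies (15). The Fisher information matrix for $\vartheta=(m,v,g,h)$ lies between the matrices $\big(1\pm C(\varepsilon+N^{-1})\big)NJ$, where
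$$J=\mathrm{diag}\Big(\frac1V,\ \frac2{V^2},\ \frac{6\eta^2}{V},\ \eta^2+24\eta^4\Big). \tag{16}$$

### 3.2. Calibrated emitters

The count levels can sometimes be measured separately. Write $u=m-\mu=\lambda p$.

**Known background.** If $\mu$ is known, use $\vartheta=(m,v,h)$. Then $\ell p=uh$ and $\ell q=D/u$, so
$$g=\frac Du-uh,\qquad \dot g=-u\dot h+\ell q\frac{\dot D}{D}-\frac{\dot m}{r_\alpha}.$$
For a direction of bounded length in the norm (9), the last two terms are $O(\varepsilon\sqrt V/\eta)$. Result 1 therefore holds with $\dot g=-u\dot h$ in (14), and with
$$J=\mathrm{diag}\Big(\frac1V,\ \frac2{V^2},\ \eta^2\Omega\Big),\qquad \Omega=1+24\eta^2+\rho,\qquad \rho=\frac{6u^2}{V}. \tag{17}$$
In the uncalibrated case we use the same notation with $\rho=0$.

**Known background and fluorescence.** If $\mu$ and $\lambda$ are known, use $\vartheta=(m,v)$. Now $p=u/\lambda$ and $v=\lambda^2pq\,h(1-h)$. By (3),
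$$\frac{\dot p}{pq}=\frac{\dot m}{\ell\nu}=O(\varepsilon/\eta),\qquad k\dot h=\frac{\dot v}{v}+O(\varepsilon/\eta),\qquad \dot g=O(\ell/\eta). \tag{18}$$
Both $\eta\dot h$ and $\eta\dot g/\sqrt V$ are $O(\varepsilon)$. Result 1 therefore holds with $\dot g=\dot h=0$ in (14), and with $J=\mathrm{diag}(1/V,\,2/V^2)$.

## 4. Bayesian inference

From now on, limits are taken along any sequence of problems satisfying (2) and
$$\nu\to\infty,\qquad N\eta^2\to\infty,\qquad N\le e^{k/2}. \tag{19}$$
The last condition lets us omit exponentially small terms from the estimators.

### 4.1. Estimates in closed form

Define five statistics by
$$\log\Big[\frac1N\sum_n(1+t)^{c_n}\Big]=\sum_{a\geq 1}\hat f_at^a,\qquad \hat f_{11}=\frac1{N-1}\sum_{n<N}(c_n-\hat f_1)(c_{n+1}-\hat f_1),$$
keeping only $a\le4$. The numbers $a!\hat f_a$ are the sample factorial cumulants. All five follow from running sums of $c_n$, $c_n^2$, $c_n^3$, $c_n^4$ and $c_nc_{n+1}$, together with the first and last counts.

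By (5), the population values $f_a$ are the Taylor coefficients of
$$\Psi(t)+2\chi(0,t)=\Psi(t)-\log(1+Dht^2\phi^2),$$
and $f_{11}$ is the mixed quadratic coefficient of $\chi$. Up to errors $O(\nu^Ce^{-k/2})$, these are
$$f_1=m,\quad f_2=D(1-h),\quad f_{11}=Dh,\quad f_3=gD(1-2h),$$
$$f_4=g^2D(1-3h)-D^2h\big(1-\tfrac52h\big). \tag{20}$$

We accordingly set
$$\hat m=\hat f_1,\quad \hat v=\hat f_2,\quad \hat D=\hat f_2+\hat f_{11},\quad \hat g=\frac{\hat f_3}{\hat f_2-\hat f_{11}},\quad \hat u=\hat m-\mu .$$
There are three estimates of $h$, the last available only when $\mu$ is known:
$$\hat h_1=\frac{\hat f_{11}}{\hat D},\qquad \hat h_2=\frac{\hat g^2\hat D(1-3\hat h_1)-\hat f_4}{\hat D^2(1-\frac52\hat h_1)},\qquad \hat h_3=\frac{\hat D/\hat u-\hat g}{\hat u}.$$
We combine them as
$$\hat h=\frac{\hat h_1+24\hat\eta^2\hat h_2+\hat\rho\,\hat h_3}{1+24\hat\eta^2+\hat\rho}. \tag{21}$$
Here $\hat V$, $\hat\eta$, $\hat\rho$ and the matrix $\hat J$ are evaluated at $(\hat m,\hat v)$. This defines $\hat\vartheta$ for each level of calibration. Where a formula is undefined, any fixed value may be used.

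To analyse these estimates, put $\delta=N^{-1/2}$. Let $\bar K_a$ and $\bar K_{11}$ be the centred sample means of $K_a(c_n)$ and $K_1(c_n)K_1(c_{n+1})$. By (8) and the mixing bound they are $O_P(\delta)$, and $\mathbb EK_a=O(\varepsilon)$ for $a\ge1$. Average (7) over the sample and take the logarithm as a formal power series. This, and direct expansion for $\hat f_{11}$, give
$$\hat f_a-f_a=V^{a/2}\Big(\frac{\bar K_a}{a!}+o_P(\delta)\Big),\qquad \hat f_{11}-f_{11}=V\big(\bar K_{11}+o_P(\delta)\big).$$
By (19), the errors omitted from (20) fit within these remainders. By (3), the ratios $\hat D/D$, $\hat V/V$ and $\hat u/u$ are all $1+O_P(\delta/\eta)$, and $|g|\le\varepsilon\sqrt V$. Substitution gives
$$\hat g-g=\frac{\sqrt V}{\eta}\Big(\frac{\bar K_3}{6}+o_P(\delta)\Big),\qquad \hat h_1-h=\frac{\bar K_{11}+o_P(\delta)}{\eta},$$
$$\hat h_2-h=-\frac{\bar K_4+o_P(\delta)}{24\eta^2},\qquad \hat h_3-h=-\frac{\sqrt V\,(\bar K_3+o_P(\delta))}{6\eta u}. \tag{22}$$
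For $\hat h_2$ we used that the fluctuation of $\hat g^2\hat D$ is $O_P(V^2\delta(\varepsilon+\delta/\eta))$. For $\hat h_3$ we used that the fluctuation of $\hat D/\hat u$ is $O_P(\varepsilon\sqrt V\delta/\eta)$. Both are of lower order.

The weights in (21) then give
$$\eta^2\Omega\,(\hat h-h)=\eta\bar K_{11}-\eta^2\bar K_4-\eta\sqrt{\rho/6}\,\bar K_3+o_P(\delta\eta\sqrt\Omega).$$
The leading terms are the coefficient of $\dot h$ in $(Y-\mathbb EY)/N$, up to the factor $(N-1)/N$ on the first. The other coordinates match (14) in the same way. With (15), we obtain for each level of calibration
$$(NJ)^{1/2}(\hat\vartheta-\vartheta)=(NJ)^{-1/2}\nabla\mathcal L+o_P(1). \tag{23}$$
Since the sequence of problems was arbitrary, (23) holds uniformly over parameter sets on which (19) holds uniformly.

### 4.2. The posterior distribution

Let the prior density $\varpi(\vartheta)$ be Lipschitz, with compact support on which (2) and (19) hold uniformly. Assume that it varies slowly on the scale of the errors:
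$$\int\big|(NJ)^{-1/2}\nabla\varpi\big|\,d\vartheta\to0 . \tag{24}$$
In this subsection, probabilities refer to parameters drawn from the prior and counts drawn from the model. We compare the posterior with a Gaussian through the gradients of their logarithms, an approach also used in [15].

Put $z=(N\hat J)^{1/2}(\vartheta-\hat\vartheta)$. Let $F(z)$ be the posterior density and $\mathcal N(z)$ the standard normal density. By Bayes' rule,
$$\Xi:=\nabla_z\log\frac F{\mathcal N}=(N\hat J)^{-1/2}(\nabla\mathcal L+\nabla\log\varpi)+z .$$
Equations (23) and (24) show that $z$ is bounded in probability and that $\Xi\to0$ in probability.

We need this convergence in mean on each ball $|z|\le b$. By (3), both $NV$ and $Nu^2/V$ are at least $N\eta\nu$, which diverges. So, with probability tending to one, $\hat v$ is positive and $N\hat\eta^2$ and $N\hat V$ exceed a slowly diverging threshold. When $\mu$ is known, the same holds for $N\hat u^2/\hat V$. Call such data *regular*.

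For regular data, $J\hat J^{-1}$ tends to the identity uniformly on the ball. There, $(N\hat J)^{-1/2}\nabla\mathcal L+z$ has bounded second moment by Result 1, and the prior term tends to zero in mean by (24). Hence
$$\mathbb E\big[|\Xi|;\ |z|\le b,\ \text{regular data}\big]\to0 .$$

The $L^1$ Poincaré inequality on a ball bounds the distance of a function from the constants by a constant times the integral of the norm of its gradient. The density $\mathcal N$ is bounded above and below on the ball, so applying the inequality to $F/\mathcal N$ gives
$$\inf_{a\in\mathbb R}\int_{|z|\le b}|F-a\mathcal N|\,dz\le C_b\int_{|z|\le b}|\Xi|\,F\,dz .$$
The right side tends to zero in probability. The expected posterior mass outside the ball is $P(|z|>b)$, which is small for large $b$. Both densities integrate to one, so letting $b\to\infty$ proves the following.

**Result 2.** Under (2), (19) and (24), and for each level of calibration, the exact posterior approaches the Gaussian with mean $\hat\vartheta$ and covariance $(N\hat J)^{-1}$. The expected total variation distance between them tends to zero.

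## 5. Inferring the rates

### 5.1. Optimal precision

Let $\hat r_\alpha$ and $\hat r_\beta$ be the rates at the point $\hat\vartheta$. They follow from (1) and, for calibrated emitters, the constraints of section 3.2, taking the root $h<1/2$ when both levels are known.

Without calibration, (10) gives
$$d\log r_\alpha=-(1+2q)r_\alpha\,dh-2q\frac{dg}{\ell}+q(q-p)\frac{dD}{D},$$
$$d\log r_\beta=-(1+2p)r_\beta\,dh+2p\frac{dg}{\ell}-p(q-p)\frac{dD}{D}.$$
With known background, the relations $\ell p=uh$ and $\ell q=D/u$ give instead
$$d\log r_\alpha=-r_\alpha\,dh-q\frac{dD}{D}+2q\frac{du}{u},\qquad d\log r_\beta=-(k+r_\alpha)\,dh+p\frac{dD}{D}-2p\frac{du}{u}.$$
With both levels known, (18) applies.

Propagating the covariance $(NJ)^{-1}$ through these relations gives the variances $\Sigma_\alpha/N$ and $\Sigma_\beta/N$ of the logarithms of the rates, with relative error $O(\varepsilon)$:

| Known levels | $\Sigma_\alpha$ | $\Sigma_\beta$ |
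|---|---|---|
| none | $\dfrac{(1+2q)^2r_\alpha^2}{\eta^2+24\eta^4}+\dfrac{2q^2\nu}{3\eta^3}$ | $\dfrac{(1+2p)^2r_\beta^2}{\eta^2+24\eta^4}+\dfrac{2p^2\nu}{3\eta^3}$ |
| $\mu$ | $\dfrac{r_\alpha^2}{\eta^2(1+24\eta^2+6u^2/V)}$ | $\dfrac{(2r_\alpha+r_\beta)^2}{\eta^2(1+24\eta^2+6u^2/V)}$ |
| $\mu$ and $\lambda$ | $\dfrac1{2\eta^2}$ | $\dfrac1{2\eta^2}$ |

In the first two rows we dropped $dD/D$ and $du/u$. Their variances are $O(1/(N\eta^2))$, whereas the retained variances are at least $c\nu/(N\eta^2)$. By Result 1, the table also gives the Cramér–Rao bound, with relative error $O(\varepsilon+N^{-1})$.

The bound extends to biased estimators. Suppose that
$$N/(\Sigma_\alpha+\Sigma_\beta)\to\infty \tag{25}$$
uniformly on the support of the prior. By (10) and section 3.2, a displacement of a bounded number of standard deviations then changes $p$, $q$, $k$, $\ell$, $D$ and $u$ by factors $1+o(1)$. The same is true of $\Sigma_\alpha$ and of the retained coefficients in the differentials. The mean value theorem therefore justifies the linear propagation.

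By Result 2, the posterior law of $\sqrt{N/\Sigma_\alpha}\,\log(r_\alpha/\hat r_\alpha)$ then tends to that of a standard normal variable $\zeta$. Anderson's inequality [16] states that a symmetric loss, nondecreasing in the absolute error, has its smallest Gaussian expectation at zero shift. Applying it to the limiting posterior gives the lower bound below. The uniform upper bound follows from (23) and Result 1.

**Result 3.** Assume (2), (19), (24) and (25). For every estimator $\tilde r_\alpha$ and every fixed $b>0$,
$$\liminf\ \mathbb E\min\Big\{\frac{N}{\Sigma_\alpha}\log^2\frac{\tilde r_\alpha}{r_\alpha},\ b\Big\}\ \ge\ \mathbb E\min\{\zeta^2,b\}, \tag{26}$$
where the expectation on the left is over the prior and the data. The estimator $\hat r_\alpha$ attains equality. Its risk at fixed parameters is at most $1+o(1)$, uniformly on the support of the prior. The same statements hold for $r_\beta$.

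The right side of (26) tends to 1 as $b\to\infty$, and a worst-case risk is at least an average risk. The constants in the table are therefore also the minimax constants.

These results cover flat priors on the original parameters, as used in [1]. For example, take $r_\alpha,r_\beta\in[r,2r]$ and $\lambda,\mu\in[\Lambda,2\Lambda]$, with $r\to\infty$ and the box inside (2). First smooth the edges over a fixed fraction of each side. Without calibration, the Jacobian to $\vartheta$ is $k^3/[\ell^2(1-h)]$. With calibration it is likewise a product of powers of $k$, $\lambda$, $p$, $q$, $1-h$ and $1-2h$.

Under (25), a step of one standard deviation changes the logarithms of the Jacobian and of the four parameters by $o(1)$. Thus (24) holds. The smoothing can then be removed, because the mean total variation distance between two posteriors is at most twice that between their priors.

### 5.2. Comparison with correlation and histogram analysis

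Consider an uncalibrated emitter. Covariances at lags above one are exponentially small, so autocorrelation analysis estimates the correlation time by $\hat h_1$. By (22), its asymptotic variance exceeds the optimum by the factor $1+24\eta^2$, which approaches **seven** for a bright emitter.

The histogram of single counts, which supplies $\hat h_2$, has the opposite weakness. Its variance exceeds the optimum by about $1+1/(24\eta^2)$, which is unbounded for dim emitters. The combination (21) is optimal across the whole range.

Calibration changes the order of the amount of data required. For a bright emitter with $r_\alpha=r_\beta=r$, the leading values of $\Sigma_\alpha$ in the three rows of the table are
$$\frac{16}{7}r^2,\qquad \frac23\,r,\qquad 2 .$$
For a dim uncalibrated emitter with equal rates and $\mu\ll\lambda\ll k$, we have instead $\Sigma_\alpha\simeq k^4[4/\lambda^2+1/(3\lambda^3)]$.

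The table also gives the cost of a slower detector. Restore the bin width $T$, keeping the physical rates and the total measurement time fixed. Then $\eta$ is constant to leading order, $r_\alpha$, $r_\beta$ and $\nu$ grow as $T$, and $N$ falls as $1/T$. The two terms of the uncalibrated variance grow as $T^3$ and $T^2$. With both levels known, the variance grows only as $T$.

## 6. Conclusions

For an emitter that blinks many times per bin, the numerical posterior of [1] has an explicit Gaussian limit. It can be computed from five running sums, without a parameter grid or numerical integration. Its centre attains the smallest possible asymptotic error for both switching rates. Its width is a known function of the brightness, background, duty cycle and calibration, so the required measurement time can be estimated in advance.

The results assume two Markovian states, Poissonian detection and the range (2). We have not evaluated the constants in the $O(\nu^{-1/2})$ corrections, and the exact likelihood of [1] remains the appropriate tool when a bin contains only a few switches. The proof rests on a single dominant eigenvalue of the generating matrix. We expect the method to extend to emitters with more states, where higher cumulants will be needed.
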